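\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\Lat{\mathbb L}
\newcommand\X{\mathcal X}
\newcommand\Ot{\widetilde O}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\huge Exact Contraction}\\[.2cm]
{\large Sampling magic squares and other balanced arrays}\\[.5cm]
\parbox{.85\textwidth}{\small
\textit{Abstract.} We give an algorithm that generates an exactly uniform $n\times n$ magic square with entries $1,\ldots,n^2$ in expected time $n^2(\log n)^{O(1)}$, which is optimal up to the logarithmic factor. We know of no published sampler for this family with a polynomial running time, even with approximately uniform output. The result follows from a general theorem on arranging prescribed vector weights in a square so that all lines have equal sums. That theorem also gives exactly uniform multimagic squares of any fixed degree in expected polynomial time.}
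\end{center}

\section{Introduction}

Zhao (2013) proposed sampling a constrained combinatorial family by drawing from a larger family and then contracting onto the constraints. The hard part of such a scheme is to show that contraction preserves uniformity. Zhao did this asymptotically, in linear time, for sparse graphs with given degrees. He also tried the method on magic squares, where he could bound neither the running time nor the bias.

Much has since been learnt about graphs. Arman, Gao and Wormald (2019) obtained exact uniformity in linear time in Zhao's range. Polynomial mixing of the switch chain is now known for all bipartite degree sequences (Fu, Qin and Wang, 2026) and for all graphical ones (OpenAI, 2026a). These results rest on local moves that preserve the constraints. A magic square must use each number once while meeting $2n+2$ arithmetic conditions, and the corresponding switch does not preserve its set of entries.

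We solve the magic square problem by a contraction that has no bias. A Gaussian estimate of the number of completions guides the choice of one column at a time. On a few exceptional squares the estimate is unreliable. These are so rare that a second proposal, which ignores the line sums altogether, produces each of them more often than we need.

\subsection{General results}

Let $N=n^2$, and let the items $a\in[N]=\{1,\ldots,N\}$ have weights
\[w_a\in[0,1]^d\cap\Lat,\qquad \Lat=R_1^{-1}\mathbb Z\times\cdots\times R_d^{-1}\mathbb Z,\]
where the $R_j$ are positive integers. Put $\Delta=R_1\cdots R_d$ and $t=\frac1n\sum_aw_a$. A \textbf{square} is a bijection between the cells of an $n\times n$ array and the items. It is \textbf{balanced} if each row, each column and each of the two diagonals has total weight $t$.

We must exclude weights that are nearly confined to a hyperplane or to a coset of a sublattice. Let $B=\prod_j[-R_j/2,R_j/2]$, and let $\|x\|$ be the distance from $x\in\mathbb R$ to the nearest integer. For $0\ne\theta\in B$, the \textbf{score} of a pair of items is
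\[s_\theta(a,b)=\frac{\|\theta\cdot(w_a-w_b)\|^2}{\omega(\theta)}\in[0,1],\qquad\omega(\theta)=\min(1,|\theta|_1^2).\]
For a set $P$ of items, let $s_\theta(P)$ be the mean score of two independent uniform elements of $P$, with $s_\theta(\emptyset)=0$.

Running times refer to a random access machine with $O(\log n)$-bit words and fair random bits. The notation $\Ot$ hides a power of $\log n$.

\begin{theorem}\label{thm:general}
Fix $d\ge1$ and $\kappa>0$, and let $n$ be sufficiently large. Suppose that $t\in\Lat$, that $\Delta\le n^{1/\kappa}$, and that
\begin{equation}\label{eq:aper}
s_\theta([N])\ge\kappa\qquad\text{for all }0\ne\theta\in B.
\end{equation}
\begin{enumerate}
\item[(a)] Balanced squares exist, and an exactly uniform one can be generated in expected polynomial time.
\item[(b)] If $d=1$ and no weight is shared by more than $N/(\kappa\Delta)$ items, the expected time is $\Ot(n^2)$.
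\end{enumerate}
Both statements also hold with the diagonal conditions omitted.
\end{theorem}

Without the diagonals, the theorem assigns prescribed weights to the edges of $K_{n,n}$, uniformly subject to all weighted degrees being equal. Weights $0$ and $1$ give regular bipartite graphs of any density bounded away from $0$ and $1$.

\subsection{Magic squares}

A \textbf{magic square} of order $n$ is an arrangement of $1,\ldots,n^2$ whose rows, columns and two diagonals have equal sums. It is classical that one exists for every $n\ne2$.

\begin{theorem}\label{thm:magic}
There is an algorithm which, given $n\ne2$, outputs an exactly uniform magic square of order $n$ in expected time $\Ot(n^2)$.
\end{theorem}

A magic square is \textbf{$d$-multimagic} if its lines have equal sums of $j$th powers for each $j\le d$. They then have equal sums of $\binom aj$, so a necessary condition is
\begin{equation}\label{eq:div}
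n\ \Big|\ \binom{n^2+1}{j+1}\qquad(1\le j\le d).
\end{equation}

\begin{theorem}\label{thm:multi}
For fixed $d$ and all sufficiently large $n$ satisfying (\ref{eq:div}), an exactly uniform $d$-multimagic square of order $n$ can be generated in expected polynomial time.
\end{theorem}

Section \ref{sec:line} treats a single line. Section \ref{sec:squares} reviews earlier work and then proves the three theorems.

\section{A single line}\label{sec:line}

Throughout, $n$ is large and implied constants depend only on $d$ and $\kappa$. Write $\ell=\lceil\log n\rceil$ and $e(x)=e^{2\pi ix}$. A quantity is \textbf{negligible} if its absolute value is at most $\exp(-\Omega(\ell^2))$.

Some of our coins have irrational biases, but each bias can be computed to $b$ bits in time polynomial in $n$ and $b$. We flip such a coin exactly by comparing the bias with a uniform number in $[0,1]$ whose bits are drawn as needed. This takes expected polynomial time. Fix a constant $K$ larger than the degree of that polynomial. If the bias is already known to within $n^{-K}$, further precision is needed only with probability $O(n^{-K})$, so the flip takes expected time $\Ot(1)$. Thus rounding never affects the law of the output.

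\subsection{A local limit estimate}

A \textbf{pool} is a set of items, and a \textbf{transversal} of a list of pools is a choice of one item from each.

Let $L_j$ be the least power of two with $L_j\ge\ell R_j$. Let $\Theta$ consist of the nonzero points of $B$ whose $j$th coordinate is a multiple of $R_j/L_j$ for each $j$, so that $|\Theta|=\Ot(\Delta)$. Call $P_1,\ldots,P_\rho$ \textbf{$c$-spread} if
\[\sum_{i=1}^\rho s_\theta(P_i)\ge c\rho\qquad\text{for all }\theta\in\Theta.\]
This can be decided in polynomial time in rational arithmetic. We only use constants $c$ determined by $\kappa$.

As a function of $\theta$, the score is constant along rays in the region $|\theta|_1\le\frac12$, and is $O(1)$-Lipschitz on $|\theta|_1\ge\frac14$. The grid has mesh at most $1/\ell$. Hence $c$-spread pools satisfy $\sum_is_\theta(P_i)\ge c\rho/2$ for every nonzero $\theta\in B$.

\begin{lemma}\label{lem:llt}
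Let $P_1,\ldots,P_\rho$ be nonempty and $c$-spread, with $\ell^2/2\le\rho\le n$. Let $S$ be the weight of a uniform transversal, with mean $\mu$, covariance matrix $V$ and characteristic function $\varphi(\theta)=\E\,e(\theta\cdot S)$.
\begin{enumerate}
\item[(a)] On $B$ we have $|\varphi(\theta)|\le\exp(-2c\rho\,\omega(\theta))$. All eigenvalues of $V$ are of order $\rho$.
\item[(b)] $\P[S=u]=O(\Delta^{-1}\rho^{-d/2})$ for all $u$.
\item[(c)] If $u\in\Lat$ and $u=\mu+O(1)$, then
$\P[S=u]=(1+O(1/\rho))\,\Delta^{-1}\det(2\pi V)^{-1/2}$.
\item[(d)] For such $u$, $\rho\ge\ell^2$ and fixed $j$, conditioning on $S=u$ multiplies the probability of any choice of items from $j$ of the pools by $1+O_j(1/\rho)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use
\begin{equation}\label{eq:cos}
8\|x\|^2\le1-\cos2\pi x\le2\pi^2\|x\|^2.
\end{equation}
The characteristic function of pool $i$ satisfies $|\varphi_i(\theta)|^2\le1-8\omega(\theta)s_\theta(P_i)$, which gives the first claim. For $|\theta|_1\le\frac12$ we have $\sum_is_\theta(P_i)=2\theta^TV\theta/|\theta|_1^2$, which gives the second.

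By Fourier inversion, $\P[S=u]=\Delta^{-1}\int_B\varphi(\theta)e(-\theta\cdot u)\,d\theta$. Since $\Delta e^{-2c\rho}$ is negligible, (a) implies (b). It also shows that the region $|\theta|_1>\rho^{-1/3}$ contributes $O(\rho^{-d/2-1})$ to the integral. In the remaining region, expanding each $\log\varphi_i$ puts the integrand in the form
\[\exp\big(-2\pi^2\theta^TV\theta+iy(\theta)+O(\rho|\theta|_1^4)\big),\]
where $y$ is real and $y(\theta)=O(|\theta|_1+\rho|\theta|_1^3)$. Its real part is
\[e^{-2\pi^2\theta^TV\theta}\big(1+O(|\theta|_1^2+\rho|\theta|_1^4+\rho^2|\theta|_1^6)\big),\]
and integration gives (c).

Deleting $j$ pools leaves a $(c/2)$-spread list and changes $\det V$ by a factor $1+O_j(1/\rho)$. Apply (c) to both lists and take the ratio to obtain (d).
\end{proof}

\begin{lemma}\label{lem:pairs}
If a nonempty pool $P$ contains disjoint pairs whose scores at $\theta$ sum to $D$, then $s_\theta(P)\ge D/(2|P|)$.
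\end{lemma}
\begin{proof}
Average the inequality $s_\theta(a,b)\le2s_\theta(a,z)+2s_\theta(b,z)$ over $z\in P$, and sum over the pairs.
\end{proof}

\subsection{Transversals of a given weight}

There are polynomially many possible partial sums. Dynamic programming therefore counts the transversals of a given weight, and samples one uniformly, in polynomial time. This suffices for Theorem \ref{thm:general}(a). In this subsection we assume the hypotheses of part (b) and do better.

In the setting of Lemma \ref{lem:llt}, let $L$ be the least power of two with $L\ge4\ell\Delta\sqrt\rho$. If $u\in\Lat$ and $|u-\mu|\le2\ell\sqrt\rho$, then
\begin{equation}\label{eq:quad}
\P[S=u]=\frac1L\sum_{\substack{-L/2<j\le L/2\\|j|\le\ell^2}}\varphi(j\Delta/L)\,e(-j\Delta u/L)+\text{negligible}.
\end{equation}
Indeed, without the restriction $|j|\le\ell^2$ the main term is $\P[\Delta S\equiv\Delta u\bmod L]$. Other members of this residue class have negligible total probability, by Hoeffding's inequality. The omitted frequencies have $|\theta|\ge\ell/(8\sqrt\rho)$, so their terms are negligible by Lemma \ref{lem:llt}(a).

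As $\rho$ varies, (\ref{eq:quad}) uses only $O(\ell^3)$ frequencies. For each pool we store its exponential sums at these frequencies to $O(\ell)$ bits, its first two moments, and a search tree ordered by weight. This costs $\Ot(1)$ per item inserted or deleted.

\begin{lemma}\label{lem:line}
Let $P_1,\ldots,P_m$ be nonempty pools stored in this way, with $n-2\le m\le n$. Suppose that $P_1,\ldots,P_\rho$ are $c$-spread whenever $\ell^2\le\rho\le m$, and that $\tau\in\Lat$ is within $O(1)$ of the mean weight of a transversal. Then an exactly uniform transversal of weight $\tau$ can be generated in expected time $\Ot(n+N/|P_1|)$.
\end{lemma}
\begin{proof}
Let $p_\rho$ be the law of the weight drawn from the first $\rho$ pools, $\mu_\rho$ its mean, and $p'_\rho$ the law of the weight drawn from the others. We choose the items in the order $\rho=m,m-1,\ldots$ from their exact conditional laws. The weight $u$ still required from the first $\rho$ pools then has law
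\begin{equation}\label{eq:bridge}
p_\rho(u)\,p'_\rho(\tau-u)/p_m(\tau),\qquad\text{where }p_m(\tau)\asymp\Delta^{-1}n^{-1/2}.
\end{equation}
If ever $|u-\mu_\rho|>\ell\sqrt\rho$, finish by dynamic programming. By (\ref{eq:bridge}) and Hoeffding's inequality, this has negligible probability.

Let $r=\ell^2$. For $\rho>r$, draw $a$ uniformly from $P_\rho$ and accept it with probability $p_{\rho-1}(u-w_a)/M_\rho$, repeating until acceptance. Here $M_\rho=O(\Delta^{-1}\rho^{-1/2})$ is the bound from Lemma \ref{lem:llt}(b). All the products $\varphi_1\cdots\varphi_\rho$ at the stored frequencies can be formed in time $\Ot(n)$. After that, each trial takes expected time $\Ot(1)$ by (\ref{eq:quad}).

Given $u$, the expected number of trials is $M_\rho/p_\rho(u)$. By (\ref{eq:bridge}), its average is at most
\[\frac{M_\rho}{p_m(\tau)}\sum_{|u-\mu_\rho|\le\ell\sqrt\rho}p'_\rho(\tau-u).\]
The sum is $O(\ell\sqrt{\rho/n})$. This is trivial if $\rho>cm/2$. Otherwise the last $m-\rho$ pools are $(c/2)$-spread, and it follows from Lemma \ref{lem:llt}(b). So each item needs $O(\ell)$ trials on average.

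For the remaining $r$ pools, put $H=\lfloor N/(\kappa\Delta)\rfloor$. Draw uniform items from $P_2,\ldots,P_r$ and a uniform $h\in[H]$. If $P_1$ has at least $h$ items of the weight now required, take the $h$th one; otherwise repeat. Every valid choice is equally likely, and a trial succeeds with probability $|P_1|p_r(u)/H$. There are at most $r\Delta+1$ values of $u$, and $p'_r(\tau-u)=O(p_m(\tau))$. By (\ref{eq:bridge}), the average number of trials is $O(r\Delta H/|P_1|)=\Ot(N/|P_1|)$.
\end{proof}

\section{Balanced squares}\label{sec:squares}

\subsection{Introduction}

Random magic squares have mostly been studied by simulation. Pinn and Wieczerkowski (1998) estimated their number by parallel tempering. Kitajima and Kikuchi (2015) reached order 30 by multicanonical Monte Carlo. Zhao (2013) ran a chain of random transpositions with a penalty for incorrect line sums. It found squares up to order 50, and at order 4 its empirical distance from uniform was 0.130 in total variation. None of these methods has a proven polynomial bound.

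Rigorous work has concerned related objects. Quist (2013) studied the asymptotic number of sets that can fill one line. Derksen, Eggermont and van den Essen (2007) constructed multimagic squares of every degree for special orders. If the entries may be arbitrary nonnegative integers and the diagonals are ignored, one obtains contingency tables, which can be sampled exactly in polynomial time (OpenAI, 2026b). Prescribing the set of entries adds about $n^2$ constraints to that problem.

Several of our tools are borrowed. Filling a table column by column is the approach of Chen, Diaconis, Holmes and Liu (2005). Obtaining exact samples from an upper bound that is compatible with sequential choices is due to Huber (2006). The last stage of Lemma \ref{lem:line} is an instance of the probabilistic divide-and-conquer of Arratia and DeSalvo (2016), and computing extra precision on demand follows Denise and Zimmermann (1999). Section \ref{sec:rare} uses the standard tilting method for rare events.

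Our plan is to fix the diagonals and then apply one operation twice. It rearranges entries within rows so as to give every column weight $t$.

\subsection{Filling one column}\label{sec:column}

A cell is \textbf{diagonal} if it lies on either diagonal. In a \textbf{state} $\sigma$ at level $k$, all diagonal cells are filled, and columns $k+1,\ldots,n$ are filled and have weight $t$. The unused items are divided into pools $P_1,\ldots,P_n$, where the size $k_i$ of $P_i$ is the number of empty cells in row $i$. Thus
\begin{equation}\label{eq:sizes}
k-2\le k_i\le k,\qquad\sum_i(k-k_i)\le2k.
\end{equation}
A \textbf{completion} distributes each pool over the empty cells of its row, so there are $\nu(\sigma)=\prod_ik_i!$ completions. At level 1 the completion is unique, and all its columns have weight $t$.

Set
\[k_0=2\ell^2,\qquad c_1=\kappa/6400,\qquad c_2=c_1/4800,\]
and let $c(k)=c_1$ for $k\ge k_0$ and $c(k)=c_2$ for $2\le k<k_0$. The pools at level $k\ge2$ are \textbf{regular} if they are $c(k)$-spread, and \textbf{safe} if they are $100c(k)$-spread. We apply these terms to states, and also to arbitrary squares. The pools of a square at level $k$ are the off-diagonal entries of its rows in columns $1,\ldots,k$.

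Let $m_i$ and $v_i$ be the mean and covariance matrix of the weights in $P_i$, taken to be zero for an empty pool. Put
\[Q=\sum_ik_iv_i,\qquad U_k(Q)=k^{d/2}\,\Delta^{-(k-1)}\det\Big(\frac{2\pi Q}{k-1}\Big)^{-(k-1)/2}.\]
This is the Gaussian prediction for the proportion of completions with correct column weights. We only need its behaviour over one step. For a constant $k_1$ chosen in the next proof, define
\[\Phi(\sigma)=\begin{cases}U_k(Q),&k\ge k_1,\\(\Delta n^{d/2})^{-(k-1)},&k<k_1,\end{cases}\qquad F(\sigma)=\nu(\sigma)\Phi(\sigma).\]
Note that $F=1$ at level 1.

Row $i$ is \textbf{active} if cell $(i,k)$ is empty; at most two rows are not. Let $\tau$ be $t$ minus the weight of the diagonal cells in column $k$. A transversal of the active pools of weight $\tau$ fills column $k$ and produces a \textbf{successor} $\sigma'$ at level $k-1$.

\begin{lemma}\label{lem:step}
Let $\sigma$ be a regular state at level $k\ge2$. Every successor satisfies $\Phi(\sigma')/\Phi(\sigma)\asymp\Delta n^{d/2}$. Moreover, the sum
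\[\gamma(\sigma)=\sum_{\sigma'}\frac{F(\sigma')}{F(\sigma)}\]
is $1+O(1/n)$ if $k>k_1$, and is of order $1$ if $k\le k_1$.
\end{lemma}
\begin{proof}
Let $S$ be the weight of a uniform transversal of the active pools, with mean $\mu$ and covariance $V$. These pools are $(c_2/2)$-spread.

The total $\sum_ik_im_i$ and the diagonal weights in the first $k$ columns add up to $kt$. By (\ref{eq:sizes}), this gives $\sum_im_i=t+O(1)$, and hence $\tau=\mu+O(1)$. Similarly $Q/k=V+O(1)$. By Lemma \ref{lem:llt}, the eigenvalues of $Q$ are of order $kn$, and
\begin{equation}\label{eq:hit}
\P[S=\tau]=(1+O(1/n))\,\Delta^{-1}\det(2\pi Q/k)^{-1/2}.
\end{equation}
Each transversal has probability $\nu(\sigma')/\nu(\sigma)$, so
\[\gamma(\sigma)=\P[S=\tau]\ \E\big[\Phi(\sigma')/\Phi(\sigma)\,\big|\,S=\tau\big].\]
For $k\le k_1$, both claims now follow from the definition of $\Phi$.

Suppose $k\ge4$, so that every $k_i\ge2$. Removing an item of weight $m_i+x_i$ from each active pool changes $Q$ to
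\[Q'=Q-\sum_{i\text{ active}}\frac{k_i}{k_i-1}\,x_ix_i^T.\]
Let $Z=(k-1)Q^{-1/2}(Q-Q')Q^{-1/2}$. This is a sum of matrices $z_i$ of norm $O(1/n)$, where $z_i$ depends only on the item from $P_i$. In particular, $Z-I$ has operator norm at most some constant $C_0\ge1$. Choose $k_1=\lceil4C_0\rceil+2$. For $k>k_1$, direct substitution gives
\begin{equation}\label{eq:ratio}
\frac{\Phi(\sigma')}{\Phi(\sigma)}=\Delta\det(2\pi Q/k)^{1/2}g(Z),\qquad g(Z)=\det\Big(I-\frac{Z-I}{k-2}\Big)^{-(k-2)/2}.
\end{equation}
Uniformly in $k$, we have $g(Z)\asymp1$ and
\[g(Z)=1+\tfrac12\operatorname{tr}(Z-I)+O\big(\operatorname{tr}[(Z-I)^2]\big).\]

It remains to estimate these two traces. By (\ref{eq:sizes}),
\[(k-1)\,\E[Q-Q']=\sum_{i\text{ active}}\frac{k-1}{k_i-1}\,k_iv_i=Q+O(k).\]
Thus $\E Z=I+O(1/n)$, and by independence each entry of $Z$ has variance $O(1/n)$. Both traces therefore have expectation $O(1/n)$.

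By Lemma \ref{lem:llt}(d), conditioning on $S=\tau$ changes each $\E z_i$ by $O(n^{-2})$ and each $\E[z_iz_j]$ by $O(n^{-3})$. So the conditional expectations of both traces are also $O(1/n)$. Hence $\E[g(Z)\mid S=\tau]=1+O(1/n)$, and (\ref{eq:hit}) and (\ref{eq:ratio}) complete the proof.
\end{proof}

For a large constant $C_1$, put $\lambda_k=(1+C_1/n)^{-1}$ if $k>k_1$ and $\lambda_k=1/C_1$ otherwise. Then $\lambda_k\gamma(\sigma)\le1$ for every regular state, and $\Lambda_k=\lambda_2\cdots\lambda_k$ is of order 1.

A \textbf{column step} from a regular state $\sigma$ moves to each successor $\sigma'$ with probability
\begin{equation}\label{eq:kernel}
\lambda_kF(\sigma')/F(\sigma),
\end{equation}
and otherwise fails. To perform it, first flip a coin of bias $\lambda_k\gamma(\sigma)$ and fail on tails. On heads, draw uniform transversals of weight $\tau$, accepting each with probability proportional to $\Phi(\sigma')$, until one is accepted. By Lemma \ref{lem:step}, this takes $O(1)$ draws on average.

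The pair $(S,Q-Q')$ and its partial sums take polynomially many values, since there are at most three different pool sizes. Thus $\gamma(\sigma)$ can be computed to any precision by dynamic programming, and a column step takes expected polynomial time.

\subsection{Exceptional squares}\label{sec:rare}

Column steps cannot pass through an irregular state. The next lemma supplies the squares that they miss. It needs two parts, because irregularity at low levels is not rare enough to outweigh the cost of guessing all the line sums.

\begin{lemma}\label{lem:rare}
There are probability distributions with the following properties, each of which can be sampled and evaluated exactly in expected polynomial time.
\begin{enumerate}
\item[(a)] A distribution $T$ on squares such that $T(X)\ge e^{\Omega(n\ell^2)}/N!$ whenever $X$ is unsafe at some level $k\ge k_0$.
\item[(b)] For each regular state $\sigma$ at level $k_0$, a distribution $T_\sigma$ on its completions such that $T_\sigma(X)\ge e^{\Omega(n)}/\nu(\sigma)$ whenever $X$ is unsafe at some level $2\le k<k_0$.
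\end{enumerate}
In particular, these two events have probabilities at most $e^{-\Omega(n\ell^2)}$ and $e^{-\Omega(n)}$ under the respective uniform distributions.
\end{lemma}
\begin{proof}
A \textbf{domino} is a pair of off-diagonal cells $(i,2j-1),(i,2j)$. Given a set $\mathcal D$ of dominoes and $\theta\in\Theta$, tilt the uniform distribution as follows. Fill the dominoes of $\mathcal D$ first, choosing each ordered pair $(a,b)$ of distinct available items with probability proportional to $1-s_\theta(a,b)/2$. Then fill the other cells uniformly.

Let $s_1,s_2,\ldots$ be the scores obtained, and let $\bar s_j$ be the unweighted mean score of the pairs available at the $j$th choice. Suppose that always $\sum_j\bar s_j\ge M$. Since $1-s/2\ge2^{-s}$ on $[0,1]$, the density with respect to the uniform distribution is
\begin{equation}\label{eq:tilt}
\prod_j\frac{1-s_j/2}{1-\bar s_j/2}\ge2^{-\sum_js_j}e^{M/2}\ge e^{M/4}\qquad\text{if }\sum_js_j\le M/4.
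\end{equation}
In each part we take the uniform mixture over $\theta\in\Theta$ and at most $n$ sets $\mathcal D$. This loses only a polynomial factor.

(a) Cut the columns into consecutive blocks of $k_0$, ignoring an incomplete last block, and let $\mathcal D$ be the dominoes in one block. There are at least $k_0(n-4)/2$ of them. They use $o(N)$ items, so $\bar s_j\ge\kappa-o(1)$ by (\ref{eq:aper}), and we may take $M=\kappa k_0n/4$.

Suppose every block has total score above $M/4$ for every $\theta\in\Theta$. For $k\ge k_0$, the first $k$ columns contain at least $k/(2k_0)$ blocks. Lemma \ref{lem:pairs} gives $\sum_is_\theta(P_i)\ge\kappa n/64=100c_1n$, so level $k$ is safe. Hence (\ref{eq:tilt}) applies to every square in (a), for some component of the mixture.

(b) Let $\mathcal D$ be the dominoes in one pair of columns among the first $k_0$. All but at most four rows contribute one domino, and its mean score in row $i$ is at least $s_\theta(P_i)$. Since $\sigma$ is regular, we may take $M=c_1n/2$.

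Suppose every pair of columns has total score above $M/4$ for every $\theta\in\Theta$. For $k\ge2$, the first $k$ columns contain at least $k/3$ pairs. By Lemma \ref{lem:pairs}, the pools at level $k$ are $(c_1/48)$-spread, and $c_1/48=100c_2$. We conclude as in (a).
\end{proof}

\subsection{Exact contraction}\label{sec:contract}

\begin{definition}
A sampler for a set $\X$ of squares has \textbf{gain} $A$ if it returns each $X\in\X$ with probability exactly $A/N!$, and otherwise fails. It is \textbf{efficient} if its expected time is polynomial, it succeeds with probability $\Omega(1)$, and $A\le n^{O(n)}$ can be computed to $b$ bits in time polynomial in $n$ and $b$. It is \textbf{fast} if, in addition, its expected time is $\Ot(n^2)$.
\end{definition}

Repeating such a sampler until it succeeds gives an exactly uniform member of $\X$, and multiplies the expected time by $O(1)$.

Let $\X$ be a set of squares that is decidable in polynomial time and closed under rearranging off-diagonal entries within rows. Suppose that the row weights $r_i$ of every $X\in\X$ satisfy
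\begin{equation}\label{eq:ball}
\sum_i|r_i-t|_2^2\le2dn^2.
\end{equation}
Let $\X'$ consist of the members of $\X$ in which every column has weight $t$.

We first check that $\Phi$ is nearly constant on the initial states. Let $\bar w=t/n$ and $Q_*=\sum_a(w_a-\bar w)(w_a-\bar w)^T$. The eigenvalues of $Q_*$ are of order $n^2$, by (\ref{eq:aper}). For the level $n$ state $\sigma$ of any $X\in\X$,
\[Q_*-Q=\sum_{a\text{ on a diagonal}}(w_a-\bar w)(w_a-\bar w)^T+\sum_ik_i(m_i-\bar w)(m_i-\bar w)^T.\]
This matrix is positive semidefinite. Its trace is $O(n)$, by (\ref{eq:ball}) and the identity $k_i(m_i-\bar w)=r_i-t+O(1)$. Hence $\det Q/\det Q_*=1-O(1/n)$. Writing $\Phi_*=U_n(Q_*)$, we obtain
\begin{equation}\label{eq:start}
\Phi_*\le\Phi(\sigma)\le C_2\Phi_*
\end{equation}
for a constant $C_2$.

\medskip\noindent
\fbox{\parbox{.97\textwidth}{
\textbf{Algorithm A.} Exact contraction from $\X$ to $\X'$.\\[4pt]
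Input: an efficient sampler for $\X$ with gain $A$.\\[2pt]
Put $\eta=2^{-\ell^2}$ and $A'=A\Lambda_n/(4C_2\Phi_*)$. Any outcome not listed is a failure.
\begin{enumerate}
\item[(1)] Go to (2) with probability $\frac12$, and to (5) with probability $\eta$.
\item[(2)] Run the sampler for $\X$, and let $\sigma$ be the level $n$ state of its output. Go to (3) with probability $\Phi(\sigma)/(C_2\Phi_*)$.
\item[(3)] For $k=n,n-1,\ldots,2$, do the following. Fail if the current state $\sigma$ is irregular. If $k=k_0$, carry on with probability $\frac12$ and go to (4) with probability $\eta$. Make a column step. On reaching level 1, return the completion.
\item[(4)] Draw $X$ from $T_\sigma$. If all its columns have weight $t$ and it is irregular at some level below $k_0$, return it with probability $\Lambda_{k_0}/(2\eta F(\sigma)T_\sigma(X))$.
\item[(5)] Draw $X$ from $T$. If $X\in\X'$ and it is irregular at some level $k\ge k_0$, return it with probability $A'/(\eta N!\,T(X))$.
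\end{enumerate}}}
\medskip

\begin{proposition}\label{prop:contract}
Algorithm A is an efficient sampler for $\X'$ with gain $A'$.
\end{proposition}
\begin{proof}
We have $A'\le n^{O(n)}$, and $\Phi(\sigma)\ge n^{-O(k_0)}$ at level $k_0$. Irregular pools are unsafe, so Lemma \ref{lem:rare} shows that the probabilities in (4) and (5) are at most 1. Every step takes expected polynomial time.

Fix $X\in\X'$. If $X$ is irregular at some level $k\ge k_0$, then only (5) can return it, and it does so with probability $A'/N!$.

Otherwise, let $\sigma_k$ be the state of $X$ at level $k$. All $\nu(\sigma_n)$ completions of $\sigma_n$ lie in $\X$, so the algorithm enters (3) at $\sigma_n$ with probability $AF(\sigma_n)/(2C_2\Phi_*N!)$. The factors (\ref{eq:kernel}) telescope, and it reaches $\sigma_{k_0}$ with probability
\[\frac{A\Lambda_nF(\sigma_{k_0})}{2C_2\Phi_*\Lambda_{k_0}N!}.\]
From there it returns $X$ with probability $\Lambda_{k_0}/(2F(\sigma_{k_0}))$. This happens through (3) if all lower levels are regular, and through (4) if not. The product is again $A'/N!$.

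It remains to bound the probability of success. By Lemma \ref{lem:step}, a column step chooses any transversal with at most $n^{O(1)}$ times its uniform probability. So a given state is reached with at most $n^{O(n)}$ times the probability that a uniform square completes it. By Lemma \ref{lem:rare}(a), the chance of reaching an unsafe state at a level $k\ge k_0$ is at most $n^{O(n)}e^{-\Omega(n\ell^2)}$. Starting from a regular state at level $k_0$, the same argument with Lemma \ref{lem:rare}(b) gives the bound $n^{O(k_0)}e^{-\Omega(n)}$ for the lower levels. Thus
\begin{equation}\label{eq:safe}
\text{the probability of reaching an unsafe state in (3) is negligible.}
\end{equation}
By (\ref{eq:start}), the algorithm enters (3) with probability $\Omega(1)$. From a regular state, a column step succeeds with probability $1-O(1/n)$ if $k>k_1$, and with probability $\Omega(1)$ otherwise. Together with (\ref{eq:safe}), this gives success probability $\Omega(1)$.
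\end{proof}

\subsection{Nearly linear time}

\begin{proposition}\label{prop:fast}
Under the hypotheses of Theorem \ref{thm:general}(b), if the sampler for $\X$ is fast, then Algorithm A has a fast implementation.
\end{proposition}
\begin{proof}
Steps (4) and (5) are entered with negligible probability, and step (2) takes expected time $\Ot(n^2)$. In (3) we must check regularity, draw the transversals and flip the coins.

\emph{Regularity.} We certify many levels at once. At level $k$, write $c=c(k)$. Put the rows in a uniformly random order, and choose a uniformly random maximal matching of the items in each pool. Let $D_\rho(\theta)$ be the total score of the matched pairs in the first $\rho$ pools. For each power of two $\rho\in[\ell^2/2,n]$ and each $\theta\in\Theta$, compute to within $c$ the sum
\[\sum_{\{a,b\}}\frac{1-\cos2\pi\theta(w_a-w_b)}{2\pi^2\omega(\theta)}\]
over these pairs. By (\ref{eq:cos}), it lies between $0.4D_\rho(\theta)$ and $D_\rho(\theta)$. The test passes if every computed value is at least $9ck\rho$. It needs $O(\ell)$ fast Fourier transforms of length $L_1$. The multiplicity hypothesis implies $\Delta\le N/\kappa$, so the cost is $\Ot(n^2)$.

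If the test passes, then $D_\rho(\theta)\ge4ck\rho$ for all $\ell^2\le\rho\le n$ and $\theta\in\Theta$. A column step destroys at most one matched pair in each pool. After at most $ck$ steps, the surviving pairs in the first $\rho$ pools therefore have score at least $3ck\rho$. By Lemma \ref{lem:pairs}, these pools are $(3c/2)$-spread. So the current state and the next $\lfloor ck\rfloor$ states are regular, whichever transversals are chosen. Their active pools, in the chosen order, satisfy the hypothesis of Lemma \ref{lem:line}. Hence $O(\ell)$ successful tests cover all levels.

If the test fails, we check regularity directly, make the step by dynamic programming, and test again at the next level. The law of a step is the same in both cases.

We claim that a safe state fails the test with negligible probability. The matching in $P_i$ has score in $[0,k]$, with mean at least $k_is_\theta(P_i)/2$. By (\ref{eq:sizes}), these means sum to at least $49ckn$. Apply Hoeffding's inequality first to the independent matchings, and then to the sample of $\rho$ rows taken without replacement. It gives $D_\rho(\theta)\ge40ck\rho$ except with probability $e^{-\Omega(\rho)}$, and a union bound proves the claim. By (\ref{eq:safe}), failed tests contribute negligibly to the expected time.

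\emph{Transversals.} Updating the stored data costs $\Ot(n)$ per level. By Lemma \ref{lem:line}, the total expected cost of the draws is
\[\sum_{k=2}^n\Ot\Big(n+\frac N{\max(1,k-2)}\Big)=\Ot(n^2).\]

\emph{Coins.} For $k\le k_1$, the bias $\lambda_k\gamma(\sigma)$ is an explicit multiple of $\P[S=\tau]$, so (\ref{eq:quad}) applies. For $k>k_1$, the bias is known in advance to be $1-O(1/n)$, so the flip needs no computation except with probability $O(1/n)$. It therefore suffices to approximate $\gamma(\sigma)$ to within $n^{-K}$ in time $\Ot(n^2)$.

Here $Z$ is a scalar. The function $g$ in (\ref{eq:ratio}) is analytic and bounded on the disc $|Z-1|\le2C_0$, uniformly in $k$. We may thus replace it by its Taylor polynomial about 1 of degree $O(\ell)$, whose coefficients in powers of $Z$ are at most $n^{O(1)}$ in absolute value. It remains to compute $\E[Z^j;\,S=\tau]$ for $j=O(\ell)$.

Formula (\ref{eq:quad}) holds for this quantity, with $\varphi(\theta)$ replaced by $\E[Z^je(\theta S)]$. To see this, expand $Z^j$ into at most $n^j$ terms. Each is bounded by $(O(1)/n)^j$ and depends on at most $j$ pools. The other pools are still $(c/2)$-spread, so the errors are negligible quantities multiplied by $e^{O(j)}=n^{O(1)}$. Finally, $\E[Z^je(\theta S)]/j!$ is the coefficient of $y^j$ in
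\[\prod_{i\text{ active}}\ \frac1{k_i}\sum_{a\in P_i}e(\theta w_a)\exp(yz_i(a)).\]
Truncated power series arithmetic evaluates this at the $O(\ell^2)$ required frequencies in time $\Ot(nk)$.
\end{proof}

\subsection{Diagonals, columns and rows}

We use one result on exact simulation. Huber (2016) showed that, given $C>1$, $\epsilon>0$ and a coin of unknown bias $q$ with $Cq\le1-\epsilon$, one can simulate a coin of bias exactly $Cq$ using $O(C/\epsilon)$ flips in expectation. We need only $C=2$ and $\epsilon=\frac12$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
We construct a sequence of efficient samplers. Under the hypotheses of (b), each of them is fast.

\emph{The diagonals.} If $n$ is odd, put a uniform item in the central cell. Each diagonal now has $m\in\{n-1,n\}$ empty cells, which require a total weight $\tau=m\bar w+O(1)$. Take $m$ pools, all equal to $[N]$; every sublist is $\kappa$-spread.

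For each diagonal, flip a coin of bias $\epsilon\Delta n^{d/2}\,\P[S=\tau]$. For a small constant $\epsilon$, this bias is at most 1 and of order 1, by Lemma \ref{lem:llt}. Fail on tails. On heads, fill the diagonal with a uniform transversal of weight $\tau$. Fail if any item has been used twice, and otherwise fill the other cells uniformly.

If there are $h$ diagonal cells, this samples the set $\X_0$ of squares with correct diagonals, with gain
\[(\epsilon\Delta n^{d/2})^2\,\frac{N(N-1)\cdots(N-h+1)}{N^h}.\]
By Lemma \ref{lem:llt}(d), any fixed number of the chosen entries are independent and uniform up to a factor $1+O(1/n)$. So the number of pairs of cells holding the same item has asymptotically the factorial moments of the birthday problem with $\binom h2/N\to2$. It converges to a Poisson variable of mean 2, and the chance of no repetition tends to $e^{-2}$. The sampler is therefore efficient. In case (b) it is fast, by (\ref{eq:quad}) and Lemma \ref{lem:line}.

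If the diagonal conditions are omitted, take $\X_0$ to be the set of all squares, with gain 1.

\emph{The columns.} Given the diagonal entries, the weight of each row of a uniform member of $\X_0$ has mean $t+O(1)$, and each of its coordinates has variance at most $n/4$. Hence
\begin{equation}\label{eq:markov}
\E\sum_i|r_i-t|_2^2\le dn^2/4+O(n),
\end{equation}
and (\ref{eq:ball}) fails with probability at most $\frac14$. Reject when it fails, and apply Algorithm A to the resulting sampler. By Propositions \ref{prop:contract} and \ref{prop:fast}, we obtain a sampler for
\[\X_1=\{X\in\X_0:\text{all columns have weight $t$, and (\ref{eq:ball}) holds}\}.\]
Let $A_1$ be its gain.

\emph{Removing the auxiliary condition.} Let $\X_2$ consist of all members of $\X_0$ whose columns have weight $t$. Call two of them equivalent if they differ by rearranging off-diagonal entries within columns. The off-diagonal entries of each column have mean weight $\bar w+O(1/n)$, so (\ref{eq:markov}) holds within every class. The proportion $q$ of a class that lies outside $\X_1$ is thus at most $\frac14$.

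Draw $X$ from the sampler for $\X_1$. One random rearrangement gives a coin of bias $q$ for its class in time $O(n^2)$, and Huber's result then gives a coin of bias $2q$. Choose $j\ge0$ with probability $2^{-j-1}$, and accept if $j$ such coins all show heads. The probability of acceptance is
\[\sum_{j\ge0}2^{-j-1}(2q)^j=\frac1{2(1-q)}.\]
On acceptance, return a uniform member of the class of $X$. This is a sampler for $\X_2$ with gain $A_1/2$.

\emph{The rows.} Transposition preserves both diagonals, so we now have a sampler for the members of $\X_0$ whose rows have weight $t$. This set is closed under rearranging off-diagonal entries within rows, and it satisfies (\ref{eq:ball}) trivially. A second application of Algorithm A gives a sampler for the balanced squares. Its success probability is $\Omega(1)$, so such squares exist, and repeating it until success proves the theorem.
\end{proof}

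\subsection{Magic and multimagic squares}

Take $R_j=N^j$, and let the $j$th coordinate of $w_a$ be $\binom aj/N^j$. The balanced squares are then exactly the $d$-multimagic squares. Since $\sum_{a\le N}\binom aj=\binom{N+1}{j+1}$, the condition $t\in\Lat$ is (\ref{eq:div}).

To check (\ref{eq:aper}), we use the following form of Weyl's theorem (Green and Tao, 2012, Proposition 4.3). If $f(a)=\sum_{j=1}^d\alpha_j\binom aj$ and $|\sum_{a\le N}e(f(a))|\ge N/2$, then there is a positive integer $q=O_d(1)$ such that $\|q\alpha_j\|=O_d(N^{-j})$ for all $j$.

\begin{lemma}\label{lem:weyl}
For each $d$, these weights satisfy (\ref{eq:aper}) for some $\kappa>0$ and all large $N$.
\end{lemma}
\begin{proof}
Otherwise, take a sequence with $N\to\infty$ and $s_\theta([N])\to0$. Put $\alpha_j=\theta_j/N^j\in[-\frac12,\frac12]$, so that $f(a)=\theta\cdot w_a$. By (\ref{eq:cos}), $|\E\,e(f(a))|\to1$ for uniform $a\in[N]$. Along a subsequence, Weyl's theorem gives $\alpha_j=p_j/q+\xi_j/N^j$, with $q$ and the $p_j$ fixed and $\xi\to\xi^*$.

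The residue of $a$ modulo $q\,d!$ and the ratio $a/N$ are asymptotically independent and uniform. Hence
\[\E\,e(f(a))\longrightarrow\frac1{q\,d!}\sum_{b=0}^{q\,d!-1}e\Big(\sum_j\frac{p_j}q\binom bj\Big)\cdot\int_0^1e\Big(\sum_j\frac{\xi_j^*x^j}{j!}\Big)\,dx.\]
Both factors must have modulus 1. For the integral, this forces $\xi^*=0$. For the sum, it forces the periodic summand to equal its value 1 at $b=0$ for every $b$. Taking $b=1,\ldots,d$ in turn shows that each $p_j/q$ is an integer, and $|\alpha_j|\le\frac12$ then gives $p_j=0$.

Thus $\theta=\xi\to0$, and eventually $s_\theta([N])=2\operatorname{Var}(\theta\cdot w_a)/|\theta|_1^2$. The covariance matrix of $w_a$ converges to that of $(x^j/j!)_{j\le d}$ for uniform $x\in[0,1]$, which is positive definite. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:magic} and \ref{thm:multi}]
Decrease $\kappa$ in Lemma \ref{lem:weyl} so that $\Delta=n^{d(d+1)}\le n^{1/\kappa}$. Theorem \ref{thm:general}(a) then gives Theorem \ref{thm:multi}. For $d=1$, condition (\ref{eq:div}) always holds, the weights are distinct and $\Delta=N$, so Theorem \ref{thm:general}(b) applies. The finitely many small orders are handled by enumeration.
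\end{proof}

\section{Conclusion}

A uniformly random magic square costs only a polylogarithmic factor more to generate than to write down. The statement is asymptotic. Our constants are large, and we have not implemented the algorithm. It would be useful to find a version suited to moderate orders, and to decide whether expected time $O(n^2)$ is possible. We have also not analysed Zhao's own chain of transpositions.

The equality of the line weights is used in an essential way: it keeps the target of every column within $O(1)$ of its mean. Widely differing targets would require a more elaborate estimate in place of $\Phi$. In particular, we do not settle Zhao's question of whether graphs can be sampled in linear time for every degree sequence.

Magic cubes and pandiagonal squares pose a different difficulty. Rearranging within one family of lines preserves that family while correcting a second, but this operation cannot preserve two families while correcting a third.

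\end{document}
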